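# Ground states of the Virasoro nets and their dual nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the translation ground states of the U(1)-current net and of every Virasoro net $\mathrm{Vir}_c$, with no regularity assumption. We then identify their dual nets. In particular, for every $c>1$ the dual net of $\mathrm{Vir}_c$ is the U(1)-current net, both in the vacuum and in every other pure ground state.

## 1. Introduction

Let $\mathcal N$ be a conformal net on $S^1=\mathbb R\cup\{\infty\}$. The translations $\tau_t$ act on the C\*-algebra generated by the $\mathcal N(I)$ with $I\subset\mathbb R$ bounded. A *ground state* is a $\tau$-invariant state $\varphi$ whose GNS triple $(\pi,\mathcal H,\Omega_\varphi)$ has canonical translations $U(t)=e^{itP}$ with $P\ge0$. Put
$$M(a)=\bigvee_{I\subset(a,\infty)\text{ bounded}}\pi(\mathcal N(I)).$$
The *dual net* of $\varphi$ is $(a,b)\mapsto M(a)\cap M(b)'$. For pure $\varphi$ it extends uniquely to a strongly additive Möbius covariant net [GLW].

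### Previously known results

Let $\mathcal A$ be the U(1)-current net and $\omega$ its vacuum state.

* Buchholz and Schulz-Mirbach [BS] embedded $\mathrm{Vir}_c|_{\mathbb R}$ in $\mathcal A|_{\mathbb R}$ for $c\ge1$. They showed that $\mathrm{Vir}_c$ differs from its vacuum dual net when $c>1$.
* Tanimoto [T18] constructed pure ground states $\omega\circ\alpha_q$ ($q\in\mathbb R$) of $\mathcal A$ and restricted them to $\mathrm{Vir}_c$, $c\ge1$. For $c>1$ he showed that their dual nets are not Virasoro nets of central charge $>1$.
* Classifications were known for KMS states of $\mathcal A$ and $\mathrm{Vir}_1$ [CLTW], and for ground states of loop Lie algebras [T11].

The paper [T18] leaves three questions open:

1. Are there other ground states? The stated obstacle is the smoothness of $\Omega_\varphi$.
2. What are the dual nets, and are they diffeomorphism covariant or split? For $c>1$, diffeomorphism covariance is recorded there as open even in the vacuum.
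3. Do the Virasoro ground states fail to be normal on half-lines?

I know of no later solution of these problems. We answer all three.

### New results

**Theorem A.**

1. The pure ground states of $\mathcal A$ are exactly the $\omega\circ\alpha_q$.
2. For $c\ge1$, $\mathrm{Vir}_c$ has exactly one pure ground state $\varphi_\varepsilon$ of each energy density $\varepsilon\ge0$, and no others. It is the restriction of $\omega\circ\alpha_{\pm q}$, where $\varepsilon=q^2/2$.
3. For $0<c<1$, the vacuum is the only ground state of $\mathrm{Vir}_c$.

In each case every ground state is an integral of pure ones, and only the vacuum is normal on a half-line.

**Theorem B.** For $c>1$, the embedding of [BS] is onto on half-lines: $\mathrm{Vir}_c((a,\infty))=\mathcal A((a,\infty))$. Hence the vacuum dual net of $\mathrm{Vir}_c$ is $\mathcal A$.

**Theorem C.** For $c\ge1$ and $\varepsilon>0$, the dual net of $\varphi_\varepsilon$ is unitarily equivalent to $\mathcal A$. If moreover $c>1$, half-line duality fails: the observables in $(-\infty,a)$ generate a proper subalgebra of $M(a)'$.

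Thus these dual nets are not new models. They are diffeomorphism covariant with central charge $1$, and they are split.

## 2. Conventions and quoted results

Let $\mathscr D=C_c^\infty(\mathbb R,\mathbb R)$ and let $\mathscr S$ be the complex Schwartz space. Put $\hat f(p)=\int f(x)e^{ipx}dx$ and $f_t=f(\cdot-t)$. Inner products are linear in the second variable. We write $\|f\|_*$ for a norm $C\sum_{k\le N}\|f^{(k)}\|_{L^1}$, where $C$ and $N$ may change from line to line.

We use the standard properties of conformal nets: local algebras are type III factors on a separable space, and additivity, Haag duality on $S^1$, the Bisognano–Wichmann property and the split property [MTW] hold.

**The current.** For the following facts see [BS, T18]. The current acts on the Fock space $\mathcal F$, with vacuum $\Omega$ and finite-energy subspace $V$. It satisfies
$$\langle J(f)\Omega,J(g)\Omega\rangle=\frac1{2\pi}\int_0^\infty p\,\overline{\hat f}\,\hat g\,dp,\qquad [J(f),J(g)]=i\int fg'.$$
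The operator $J(f)$ is defined for all smooth $f$ on $S^1$, and $J(1)=0$. The Weyl operators $W(f)=e^{iJ(f)}$ generate $\mathcal A$, which is strongly additive. The automorphism $\alpha_q(W(f))=e^{iq\int f}W(f)$ equals $\mathrm{Ad}\,W(k)$ on $\mathcal A(I)$ if $k(x)=qx$ on $I$.

For $\kappa\ge0$ put
$$T^\kappa(f)=\tfrac12\int f(x):\!J(x)^2\!:dx+\kappa J(f'),\qquad c=1+24\pi\kappa^2 .$$
For $f\in\mathscr D$ this operator is essentially self-adjoint on $V$. Moreover
$$[T^\kappa(g),J(f)]=iJ(gf')+i\kappa\int g'f',\tag{1}$$
$$\alpha_q(T^\kappa(f))=T^\kappa(f)+qJ(f)+\tfrac{q^2}2\int f.\tag{2}$$
Relation (1) integrates: $\mathrm{Ad}\,e^{isT^\kappa(g)}$ sends $J(f)$ to $J(f\circ\mathrm{Exp}(-sg))$ plus a scalar depending smoothly on $s$.

The $e^{iT^\kappa(f)}$ with $\operatorname{supp}f\subset I$ generate an algebra $\mathcal B(I)\subset\mathcal A(I)$. The net $\mathcal B$ is translation and dilation covariant. Its restriction to the cyclic subspace of $\Omega$ is faithful and is the vacuum representation of $\mathrm{Vir}_c|_{\mathbb R}$.

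**The stress tensor.** Let $\Theta$ be the stress tensor of $\mathrm{Vir}_c$ in the vacuum representation. For $h\in\mathbb R+\mathscr D$, the operator $\Theta(h)$ is essentially self-adjoint on the finite-energy vectors, where it is linear and continuous in $h$. The generator of translations is $\Theta(1)$. With $\gamma=c/24\pi$,
$$[\Theta(f),\Theta(g)]=i\Theta(fg'-f'g)-i\gamma\int fg'''.\tag{3}$$
This is the derivative of the Schwarzian transformation law under diffeomorphisms [FH].

Suppose $h\in1+\mathscr D$ is strictly positive and $\int(1-1/h)=0$. Then $G'=1/h$ defines a compactly supported diffeomorphism. The transformation law gives a local unitary $u$ with
$$\Theta(h)=u^*\Theta(1)u-s(h),\qquad s(h)=\frac c{48\pi}\int\frac{h'^2}{h}.\tag{4}$$

**Two theorems on operators.** Write $Q(\cdot)$ for the form domain.

* *Kato's product formula* [K]. If $A,B\ge0$ are self-adjoint, then $(e^{-A/n}e^{-B/n})^n\to e^{-C}E$ strongly. Here $E$ projects onto $\overline{Q(A)\cap Q(B)}$, and $C$ is the form sum on that space.
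* *The commutator theorem* [RS, §X.5]. Let $P\ge0$. Suppose a symmetric form $t$ on $Q(P)$ and the form $i[P,t]$ both lie between $\pm b(P+1)$. Then $t$ defines an operator on $\operatorname{Dom}P$ with $\|t\xi\|\le Cb\|(P+1)\xi\|$, where $C$ is universal. This operator is essentially self-adjoint on every core for $P$.

## 3. General facts and the current net

**Lemma 1.** Let $\varphi$ be a ground state of a conformal net $\mathcal N$.

(a) $\pi$ is locally normal.

(b) $\varphi$ is an integral of pure ground states.

(c) If $\varphi$ is pure, then $\pi(\tau_t(x))\to\varphi(x)1$ weakly as $|t|\to\infty$. In particular $\ker P=\mathbb C\Omega_\varphi$.

(d) If $\varphi$ is normal on a half-line, it is the vacuum.

*Proof.* (a) By the Reeh–Schlieder argument, $\Omega_\varphi$ is cyclic for the observables of each half-line. So it is separating for $\pi(\mathcal N(I))''$. Let $z$ be the central projection of this algebra carrying the singular part of $\pi|_{\mathcal N(I)}$. Since $\mathcal N(I)$ is simple, $z\ne0$ would make $\langle z\Omega_\varphi,\pi(\cdot)z\Omega_\varphi\rangle$ a faithful singular positive functional. No such functional exists [Ta, Theorem III.3.8].

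(b) By [CLTW, §3.1], $(\pi,U,\Omega_\varphi)$ disintegrates so that almost every component is a locally normal, extremal invariant state. Almost every component has positive generator. An extremal invariant ground state is pure, because $U(t)$ lies in the weak closure of the image of $\pi$ [BR, Proposition 5.3.19].

(c) Weak limit points of $\pi(\tau_t(x))$ commute with the image of $\pi$, so they are scalars. Their expectation in $\Omega_\varphi$ is $\varphi(x)$.

(d) Let $x$ be local and translate it to infinity within the half-line. By (c) for the vacuum, $\tau_t(x)$ tends weakly to the vacuum expectation of $x$. By normality, so does the constant $\varphi(\tau_t(x))=\varphi(x)$. ∎

*Proof of Theorem A(1).* Let $\varphi$ be pure and put $\chi(f)=\varphi(W(f))/\omega(W(f))$. The Weyl relations give
$$\chi(f+g_t)=\frac{e^{\langle J(f)\Omega,J(g_t)\Omega\rangle}\,\varphi\big(W(f)\tau_t(W(g))\big)}{\omega(W(f))\,\omega(W(g))}.$$
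The right side extends to a bounded analytic function of $t$ in the upper half-plane. Reversing the order of the Weyl operators gives such an extension to the lower half-plane. So the function is constant, and Lemma 1(c) yields $\chi(f+g)=\chi(f)\chi(g)$.

Also $\chi(-f)=\overline{\chi(f)}$, and by local normality $\chi$ is continuous on the test functions supported in any fixed interval. Hence $\chi=e^{i\ell}$ for a real, translation-invariant distribution $\ell$. Therefore $\ell(f)=q\int f$ for some $q$. ∎

## 4. Virasoro ground states are smooth

Fix a pure ground state $\varphi$ of $\mathrm{Vir}_c$, for any $c$. For $h=\lambda+f\in\mathbb R+\mathscr D$, Trotter's formula gives
$$u_h(t):=e^{it\Theta(h)}e^{-it\lambda\Theta(1)}=\lim_n\prod_{j=0}^{n-1}\tau_{j\lambda t/n}\big(e^{it\Theta(f)/n}\big).\tag{5}$$
So $u_h(t)$ is local. The map $ue^{it\Theta(1)}\mapsto\pi(u)U(t)$ represents the group generated by local unitaries and translations. We may therefore define self-adjoint operators $H(h)$ by
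$$e^{itH(h)}=\pi(u_h(t))\,U(\lambda t).$$
Then $H(1)=P$ and $H(sh)=sH(h)$. For $f\in\mathscr D$, the operator $H(f)$ generates $\pi(e^{it\Theta(f)})$. Furthermore
$$\big(e^{itH(h)/n}e^{itH(k)/n}\big)^n\to e^{itH(h+k)}\quad\text{strongly}.\tag{6}$$
Indeed, (6) holds in the vacuum. After the total translation is removed, all terms lie in one local algebra, on which $\pi$ is normal.

**Lemma 2.** If $H(h)$ and $H(k)$ are bounded below, then $H(h+k)$ is their form sum. In particular, $Q(H(h+k))=Q(H(h))\cap Q(H(k))$.

*Proof.* Subtract constants so that both operators are positive. The left side of (6) is then a contraction-valued analytic function of $t$ in the upper half-plane, strongly continuous up to the boundary. By the Poisson formula and dominated convergence, it converges throughout the half-plane. The limit is a bounded analytic extension of $e^{itH(h+k)}$. Hence $H(h+k)\ge0$, and the limit at $t=i$ is $e^{-H(h+k)}$. Now apply Kato's formula. ∎

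**Lemma 3.** $H(h)$ is bounded below for every strictly positive $h\in1+\mathscr D$.

*Proof.* Choose a strictly positive $k\in1+\mathscr D$ with $\int(1-1/k)=-\int(1-1/h)$. Put $h^{(r)}=h+k_r-1$. For large $r$, (4) gives
$$H(h^{(r)})\ge-s(h)-s(k).$$
For fixed $t$ and large $r$, (5) and locality give $u_{h^{(r)}}(t)=u_h(t)\tau_r(u_k(t))$. Let $\xi=\pi(x)\Omega_\varphi$ with $x$ local. By Lemma 1(c),
$$\langle\xi,e^{itH(h^{(r)})}\xi\rangle\longrightarrow\langle\xi,e^{itH(h)}\xi\rangle\,\langle\Omega_\varphi,e^{itH(k)}\Omega_\varphi\rangle .$$
By Lévy's continuity theorem, the convolution of the two spectral measures on the right is supported in $[-s(h)-s(k),\infty)$.

Fix a point $e$ in the support of the second measure. The first is then supported in $[-s(h)-s(k)-e,\infty)$. This bound does not depend on $\xi$, and these vectors are dense. ∎

Let $\mathcal H^\infty=\bigcap_n\operatorname{Dom}P^n$, with its Fréchet topology. The next proof uses barrels and the commutator theorem in the manner of the theory of semibounded representations [NSZ].

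**Proposition 4.** There is a translation-covariant operator-valued tempered distribution $T$ on $\mathcal H^\infty$ which preserves $\mathcal H^\infty$, satisfies (3), and obeys
$$\|T(f)\xi\|\le\|f\|_*\|(P+1)\xi\|,\qquad [P,T(f)]=iT(f').\tag{7}$$
For $f\in\mathscr D$, the closure of $T(f)$ is $H(f)$, and every core for $P$ is a core for $H(f)$.

*Proof.* All sums of operators $H(\cdot)$ below are form sums, justified by Lemmas 2 and 3.

*Linearity.* Let $f\in\mathscr D$ with $\|f\|_\infty<\frac12$. The identities
$$2P=H(1+f)+H(1-f),\qquad H(1+f)=\tfrac12P+H(\tfrac12+f)$$
show that $Q(H(1+f))=Q(P)$. On this domain define the form $t(f)=H(1+f)-P$. For small $f,g$ and $0\le s\le1$,
$$H(1+f)+H(1+g)=H(1+f+g)+P,\qquad H(1+sf)=sH(1+f)+(1-s)P.$$
So $t$ extends to a linear, translation-covariant map on $\mathscr D$.

*Continuity.* Consider the set of $f$ supported in $[-1,1]$ with $H(1+f)\ge-1$ and $H(1-f)\ge-1$. It is symmetric, and it is convex and absorbing by Lemmas 2 and 3. It is also closed. Indeed, $f_n\to f$ implies $u_{1\pm f_n}(t)\to u_{1\pm f}(t)$ strongly within one local algebra, and strong resolvent convergence preserves lower bounds.

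By Baire's theorem this set is a neighbourhood of $0$. For small $f$ in it, $-1\le H(1+f)\le2P+1$, so $\pm t(f)\le P+1$. Translation covariance and a partition of unity now give
$$\pm t(f)\le\|f\|_*(P+1)\qquad(f\in\mathscr D).$$

*The operator.* Differentiating covariance gives $[P,t(f)]=it(f')$. The commutator theorem yields operators $T(f)$ satisfying (7). By (7) they extend to $f\in\mathscr S$ and act continuously on $\mathcal H^\infty$.

For small $f\in\mathscr D$, we have $H(1+f)-P=T(f)$ on $\operatorname{Dom}P$, and this operator is essentially self-adjoint. Trotter's formula and (6), applied to $1+f$ and $-1$, identify its closure with $H(f)$. Scaling gives the same for all $f\in\mathscr D$.

Finally, the transformation law of $\Theta(g)$ under $e^{is\Theta(f)}$ passes to $\pi$ by local normality. Differentiating its matrix elements between vectors of $\mathcal H^\infty$ at $s=0$ gives (3). ∎

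## 5. Classification for the Virasoro nets

By translation invariance, $\langle\Omega_\varphi,T(f)\Omega_\varphi\rangle=\varepsilon\int f$ for a real number $\varepsilon$, the *energy density*.

Let $\mathscr S_\pm$ consist of the $g\in\mathscr S$ with $\operatorname{supp}\hat g\subset\pm(0,\infty)$. Since $P\ge0$, we have $T(g)\Omega_\varphi=0$ for $g\in\mathscr S_-$. Call $T(f_1)\cdots T(f_r)\Omega_\varphi$ a *monomial*, and a *creation monomial* if all $f_j\in\mathscr S_+$. We allow $r=0$.

**Lemma 5.** The creation monomials are total in $\mathcal H$. The state $\varphi$ is determined by $\varepsilon$, and $\varepsilon\ge0$.

*Proof.* Let $E$ project onto the closed span of all monomials. Their span is translation invariant, so it is a core for $P$ on $E\mathcal H$. By (7), $T(f)$ maps $E\operatorname{Dom}P$ into $E\mathcal H$. For $f\in\mathscr D$, symmetry shows that $T(f)$ commutes with $E$ on the core $\operatorname{Dom}P$. So $E$ commutes with $\pi$, and $E=1$.

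Take $\chi\in\mathscr D$ equal to $1$ near $0$. Write
$$f_r=f^\delta+g_+^\delta+g_-^\delta,\qquad \widehat{f^\delta}(p)=\chi(p/\delta)\hat f_r(p),\qquad g^\delta_\pm\in\mathscr S_\pm .$$
As $\delta\to0$, the vector $T(f^\delta)\Omega_\varphi=\chi(P/\delta)T(f_r)\Omega_\varphi$ tends to $\varepsilon(\int f_r)\Omega_\varphi$ in $\mathcal H^\infty$. Therefore, in $\mathcal H^\infty$,
$$T(f_1)\cdots T(f_r)\Omega_\varphi=\lim_{\delta\to0}T(f_1)\cdots T(f_{r-1})\Big(T(g^\delta_+)+\varepsilon\!\int\! f_r\Big)\Omega_\varphi.\tag{8}$$
Commute $T(g_+^\delta)$ to the far left using (3). The commutator terms are shorter monomials. By induction, every monomial lies in the $\mathcal H^\infty$-closed span of the creation monomials.

Now pair (8) with $\Omega_\varphi$. The term with $T(g_+^\delta)$ on the far left vanishes. So the $r$-point function is determined by $\varepsilon$, $c$ and the lower ones.

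Two pure ground states with the same $\varepsilon$ are thus related by a unitary that matches their monomials. It intertwines the $T(f)$ on cores, and hence intertwines the two representations. So the states coincide.

Finally, for $g\in\mathscr S_+$, (3) gives
$$\|T(g)\Omega_\varphi\|^2=\frac1{2\pi}\int_0^\infty(\gamma p^3+2\varepsilon p)|\hat g(p)|^2dp .$$
Taking $\hat g$ supported near $0$ shows that $\varepsilon\ge0$. ∎

For $c\ge1$, the restriction of $\omega\circ\alpha_{\pm q}$ is a pure ground state [T18]. Its energy density is $q^2/2$ by (2). This proves Theorem A(2).

*Proof of Theorem A(3).* Let $c<1$. The kernel of the map from the universal Virasoro vertex algebra onto its simple quotient $L(c,0)$ contains a vector
$$v=L_{-2}^k\mathbf 1+\big(\text{a real combination of monomials }L_{-n_1}\cdots L_{-n_r}\mathbf 1\text{ with }n_j\ge2,\ r<k\big).$$
This is the $C_2$-cofiniteness of the minimal models [DLM, §12]. We show that this relation holds in every pure ground state and excludes $\varepsilon>0$.

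*The composite field.* Put $\Delta_r(x)=\prod_{i<j}(x_i-x_j)^4$. By (3), the operator-valued distribution $\Delta_r(x)T(x_1)\cdots T(x_r)$ is symmetric in the $x_j$. Let $\Psi_r$ be its value on $\Omega_\varphi$. The momenta of $\Psi_r$ satisfy $p_r\ge0$, so by symmetry they lie in $[0,\infty)^r$. Hence $\Psi_r$ is the boundary value of a holomorphic function on $\{\operatorname{Im}z_j>0\}$.

For $u=L_{-n_1}\cdots L_{-n_r}\mathbf 1$, let $\Phi_u(z)$ be the coefficient of $\prod_j w_j^{n_j-2}$ in
$$(-2\pi)^r\,\Psi_r(z+w_1,\dots,z+w_r)/\Delta_r(w),\qquad |w_1|>\dots>|w_r|.$$
Since $\Delta_r$ is homogeneous, $\Phi_u(z)=(D_u\Psi_r)(z,\dots,z)$. Here $D_u$ is a real constant-coefficient differential operator that does not depend on the state. Define $\Phi_v$ by linearity.

In the vacuum, $-2\pi T$ has the correlation functions of the Virasoro field of $L(c,0)$. By the operator product expansion, $\Phi_u$ is there the field of $u$ applied to the vacuum vector $\Omega_0$. So $\Phi_v=0$ in the vacuum.

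*Transfer to $\varphi$.* Let $f\in\mathscr D$ be supported in $I$. Mollify the distribution $f(x_1)\prod_{j>1}\delta(x_j-x_1)$, obtaining real functions $F_n\in C_c^\infty(I^r)$. Their Fourier transforms converge to $\hat f(p_1+\dots+p_r)$ in all Schwartz seminorms on $[-1,\infty)^r$. So $(D_u\Psi_r)(F_n)\to\Phi_u(f)$ in norm, both for $\varphi$ and for the vacuum. After a further approximation, we may take each $F_n$ to be a finite sum of product functions.

Summing over the monomials of $v$, we get polynomials $X_n$ in fields supported in $I$ with
$$X_n\Omega_\varphi\to\Phi_v(f),\qquad X_n\Omega_0\to0 .$$
They are hermitian, by the symmetry of $\Delta_r(x)T(x_1)\cdots T(x_r)$.

Let $S$ be a bounded intertwiner from the vacuum representation of $\mathrm{Vir}_c(I)$ to $\pi$. It intertwines the self-adjoint smeared fields, so
$$\langle S\Omega_0,X_n\Omega_\varphi\rangle=\langle SX_n\Omega_0,\Omega_\varphi\rangle\to0 .$$
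The vectors $S\Omega_0$ are dense, because the two representations of this type III factor are unitarily equivalent and $\Omega_0$ is cyclic for the commutant. Thus $\Phi_v=0$ in every pure ground state.

*Conclusion.* Suppose some $\varepsilon>0$ occurs. By dilation, every $\varepsilon>0$ then occurs. Pointwise limits of polynomials of bounded degree are polynomials. So (8) shows inductively that the $r$-point function is a polynomial in $\varepsilon$ of degree at most $r$, whose $\varepsilon^r$-coefficient is the constant function $1$. Hence
$$\langle\Omega_\varphi,\Phi_v(z)\rangle=(-2\pi\varepsilon)^k+\text{lower powers of }\varepsilon .$$
This cannot vanish for all $\varepsilon>0$. So $\varepsilon=0$, and Lemmas 5 and 1(b) finish the proof. ∎

The last sentence of Theorem A is Lemma 1(b) and (d).

## 6. The vacuum dual net: proof of Theorem B

Let $\kappa>0$. Let $E$ be the projection onto the orthogonal complement of $\bigcup_I\mathcal B(I)\Omega$ in $\mathcal F$.

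It suffices to prove $E=0$. Then, by Reeh–Schlieder, $\Omega$ is cyclic for $\mathcal B((a,\infty))\subset\mathcal A((a,\infty))$. This subalgebra is invariant under the dilations about $a$, which form the modular group of $\mathcal A((a,\infty))$. By Takesaki's theorem the two algebras are equal. Haag duality and strong additivity of $\mathcal A$ then give
$$\mathcal A((a,\infty))\cap\mathcal A((b,\infty))'=\mathcal A((a,b)).$$

**Step 1: rational test functions.** Let $f$ be rational, with finite poles only at $\pm i$, and with $f=O(x)$ at infinity. Then $f\partial_x$ and $f'$ are trigonometric polynomials on $S^1$, so $T^\kappa(f)$ preserves $V$. We claim that
$$\langle T^\kappa(\bar f)u,Ev\rangle=\langle u,ET^\kappa(f)v\rangle\qquad(u,v\in V).\tag{9}$$

The identity holds for compactly supported $f$, since $E$ commutes with $\mathcal B$. It holds for $f=1$ and $f=x$, since $T^\kappa(1)$ and $T^\kappa(x)$ generate translations and dilations.

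It remains to treat $f=O(1/x)$. At $\infty\in S^1$, the vector field $f\partial_x$ vanishes to third order and $f'$ vanishes to second order. Cut $f$ off smoothly at $|x|\sim R$. As $R\to\infty$, this changes $f\partial_x$ by $o(1)$ in $H^3(S^1)$ and $f'$ by $o(1)$ in $H^1(S^1)$. By the linear energy bounds [BS], these norms control $T^0(f)v$ and $J(f')v$. This proves (9).

**Step 2: the algebraic structure of $V$.** Put $w=x-i$, $\mathcal R=w^{-1}\mathbb C[w^{-1}]$ and $\mu=\sqrt{2\pi}\,\kappa$. The $J(g)$ with $g\in\mathcal R$ are the creation operators of $V$. Thus $V=\mathbb C[y_1,y_2,\dots]$, where $y_j=J(w^{-j})/\sqrt{2\pi}$ has degree $j$.

Put $L_{-n}=iT^\kappa(w^{1-n})$. Then $L_0$ is the degree operator, and for $n\ge1$
$$L_{-n}=\sum_{j\ge1}j\,y_{j+n}\frac{\partial}{\partial y_j}+\frac12\sum_{j=1}^{n-1}y_jy_{n-j}-i\mu(n-1)y_n .\tag{10}$$
The first term comes from (1). The other two are $L_{-n}\Omega$, computed as a residue at $x=i$.

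These operators belong to the usual oscillator representation of the Virasoro algebra on $V$, with central charge $1+12\mu^2=c$ [KR]. In it, $\Omega$ is a lowest weight vector, $L_{-1}\Omega=0$, and $L_1y_1\in\mathbb C\Omega$.

Let $p(n)$ be the partition function. For $c>1$, the module $L(c,0)$ has dimension $p(n)-p(n-1)$ in degree $n$, and the Verma module $M(c,1)$ is irreducible [KR]. So the submodule generated by $\Omega$ has dimension at least $p(n)-p(n-1)$ in degree $n$. Modulo this submodule, $y_1$ generates $M(c,1)$, which contributes $p(n-1)$.

Since $\dim V_n=p(n)$, the vectors $\Omega$ and $y_1$ generate $V$. As $L_{-1}^ky_1=k!\,y_{k+1}$, the space $V$ is spanned by the vectors
$$L_{-n_1}\cdots L_{-n_r}u,\qquad n_j\ge2,\quad u\in\mathbb C\Omega+J(\mathcal R)\Omega .$$

For $n\ge1$ let $f_n=(x+i)^2w^{-n}$. Then $iT^\kappa(f_n)=L_{1-n}+4iL_{-n}-4L_{-n-1}$. Induction on the degree gives
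$$V=\mathbb C\Omega+J(\mathcal R)\Omega+\sum_{n\ge1}T^\kappa(f_n)V.\tag{11}$$

**Step 3: a bounded functional.** Translations and dilations act irreducibly on the one-particle space. So the compression of $E$ to that space is a scalar $\lambda\ge0$. Define
$$\ell(v)=\langle J(w^{-1})\Omega,Ev\rangle .$$
Then $\ell(\Omega)=0$. For $g\in\mathcal R$,
$$\ell(J(g)\Omega)=i\lambda\int\frac{g'(x)}{x+i}\,dx=2\pi\lambda\,g'(-i).$$

The function $\bar f_n=w^2(x+i)^{-n}$ is holomorphic in the upper half-plane, with a double zero at $i$. So $T^\kappa(\bar f_n)\Omega=0$, and (1) shows that $T^\kappa(\bar f_n)J(w^{-1})\Omega\in\mathbb C\Omega$. By (9), $\ell$ vanishes on $T^\kappa(f_n)V$.

**Step 4: an unbounded functional with the same properties.** Let $\nu=4\pi i\kappa\ne0$. For $z\ne i$, define a character of the polynomial algebra $V$ by
$$\chi_z\big(J(g_1)\cdots J(g_r)\Omega\big)=\prod_j\nu g_j(z).$$
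Equivalently, $\chi_z(y_j)=2i\mu(z-i)^{-j}$. This choice is suggested by the second weight-zero vertex operator of the Dotsenko–Fateev Coulomb gas.

The character $\chi_z$ kills the sum of the last two terms of (10), because $\frac12(2i\mu)^2=i\mu\cdot2i\mu$. Hence
$$\chi_z(L_{-n}v)=-(z-i)^{1-n}\partial_z\chi_z(v)\qquad(n\ge0).$$
It follows that $\chi_z(T^\kappa(f_n)v)=if_n(z)\,\partial_z\chi_z(v)$.

Put $\ell_0=\partial_z\chi_z|_{z=-i}$. Since $f_n$ has a double zero at $-i$, the functional $\ell_0$ vanishes on $T^\kappa(f_n)V$. Also $\ell_0(\Omega)=0$ and $\ell_0(J(g)\Omega)=\nu g'(-i)$. By (11),
$$\ell=\frac{2\pi\lambda}{\nu}\,\ell_0 .$$

However, $\ell_0$ is unbounded. Let $\zeta=(x+i)/(x-i)$. The vectors $J(\zeta^n)\Omega$ are orthogonal, with squared norms $2\pi n$. Take
$$g=\zeta^2-\zeta,\qquad h_N=\sum_{n=1}^N\frac{1-\zeta^n}n,\qquad s_N=\sum_{n=1}^N\frac1n .$$
Then $g,h_N\in\mathcal R$, $g(-i)=0$ and $g'(-i)\ne0$. We find
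$$\ell_0\big(J(g)J(h_N)\Omega\big)=\nu^2g'(-i)\,s_N,\qquad\|J(g)J(h_N)\Omega\|=O(\sqrt{s_N}).$$

Since $\ell$ is bounded, $\lambda=0$. So $E$ kills both $\Omega$ and $J(\mathcal R)\Omega$. By (9), $V\cap\ker E$ is invariant under the $L_{-n}$. By Step 2 it is all of $V$. Hence $E=0$. ∎

## 7. Theorem C for $c>1$

Let $\kappa>0$, $q>0$, $\varepsilon=q^2/2$ and $\varphi=\varphi_\varepsilon$. By Theorem B we identify $\mathrm{Vir}_c$ with $\mathcal B$ acting on $\mathcal F$.

By Theorem A there are two isometries $S_\pm:\mathcal H\to\mathcal F$, given by
$$S_\pm\pi(x)\Omega_\varphi=\alpha_{\pm q}(x)\Omega .$$
They intertwine translations. We show that one of them is unitary and carries $M(a)$ onto $\mathcal A((a,\infty))$.

Let $\mathsf H(a)=\overline{M(a)_{\rm sa}\Omega_\varphi}$. A *current vector* is a continuous linear map $K:\mathscr S\to\mathcal H$ with $U(t)K(f)=K(f_t)$ and
$$\langle T(\bar g)\xi,K(f)\rangle=i\langle\xi,K(gf')\rangle+i\kappa\Big(\int g'f'\Big)\langle\xi,\Omega_\varphi\rangle\tag{12}$$
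for all $g\in\mathscr S_-$ and $\xi\in\mathcal H^\infty$. Its *mean* $m$ is defined by $\langle\Omega_\varphi,K(f)\rangle=m\int f$. It is *localized* if $K(f)\in\mathsf H(a)$ whenever $f\in\mathscr D$ is supported in $(a,\infty)$.

By (1) and (2), the maps
$$j_\pm(f)=S_\pm^*\Big(J(f)\pm q\int f\Big)\Omega$$
are current vectors with means $\pm q$.

A current vector is determined by its mean. Indeed, by (12) and induction, the difference of two with equal means is orthogonal to all creation monomials. Thus every current vector has the form
$$K=\beta j_++(1-\beta)j_-,\qquad m=(2\beta-1)q.\tag{13}$$

We first need a local bound for the current. The proof uses the sum-of-squares method for quantum energy inequalities [F].

**Lemma 6.** Fix $u\in\mathscr D$ with $u=1$ on $[-1,1]$. For $f\in\mathscr D$ supported in $[-1,1]$,
$$\|J(f)(T^\kappa(u^2)+i)^{-1}\|\le C\|f\|_{H^1}.$$

*Proof.* Let $\xi\in V$ and $e_\lambda(x)=e^{i\lambda x}$. The kernel $\langle\xi,:\!J(x)J(y)\!:\xi\rangle$ is smooth and symmetric. Fourier inversion therefore gives
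$$\mathcal E(\xi):=\frac1{2\pi}\int_0^\infty\|J(ue_\lambda)\xi\|^2d\lambda=\langle\xi,T^0(u^2)\xi\rangle+\mathcal E(\Omega)\|\xi\|^2 ,$$
and $\mathcal E(\Omega)$ is finite.

Any $f\in\mathscr D$ equals $f_1+\bar f_1$, where $f_1=\frac1{2\pi}\int_0^\infty\hat f(-\lambda)e_\lambda\,d\lambda$. By Cauchy–Schwarz, $\|J(uf_1)\xi\|^2\le\|f\|_2^2\,\mathcal E(\xi)$. By the commutation relation, $\|J(u\bar f_1)\xi\|^2$ differs from $\|J(uf_1)\xi\|^2$ by at most $C\|f\|_{H^1}^2\|\xi\|^2$. So
$$\|J(uf)\xi\|^2\le C\|f\|_{H^1}^2\big(\mathcal E(\xi)+\|\xi\|^2\big).$$

Taking $f=2u'$ gives $|\kappa\langle\xi,J((u^2)')\xi\rangle|\le\frac12\mathcal E(\xi)+C\|\xi\|^2$. Hence
$$\mathcal E(\xi)\le2\langle\xi,T^\kappa(u^2)\xi\rangle+C\|\xi\|^2 .$$
The claim follows, since $V$ is a core for $T^\kappa(u^2)$. ∎

**Lemma 7.** A localized current vector exists.

*Proof.* Choose $G_n\in\mathrm{Diff}_+(S^1)$ equal to the identity on $[-n,n]$, with $G_n(n+1)=\infty$. Let $U_c$ be the diffeomorphism representation of $\mathrm{Vir}_c$. By Theorem B,
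$$\mathcal A((a,n))\subset\mathrm{Vir}_c((a,\infty))\qquad(-n\le a<n),$$
and $\mathrm{Ad}\,U_c(G_n)^*$ maps the latter algebra onto $\mathrm{Vir}_c((a,n+1))$.

So $\theta_n=\pi\circ\mathrm{Ad}\,U_c(G_n)^*$ is a normal representation of $\mathcal A((-n,n))$ on $\mathcal H$. It agrees with $\pi$ on $\mathcal B((-n,n))$, and it maps $\mathcal A((a,n))$ into $M(a)$.

Let $J_n(f)$ be the generator of $\theta_n(W(sf))$. Lemma 6 and its translates pass through $\theta_n$. The Weyl relations then make $J_n$ linear on $\mathcal H^\infty$. With (7) and a partition of unity we get
$$\|J_n(f)\xi\|\le\|f\|_*\|(P+1)\xi\|\qquad(\xi\in\mathcal H^\infty),$$
uniformly in $n$, once $n$ is large in terms of $\operatorname{supp}f$.

The integrated form of (1) also passes through $\theta_n$. Differentiate it between $\xi$ and $\Omega_\varphi$, and extend complex-linearly. For compactly supported $f,g$ and large $n$, the map $f\mapsto J_n(f)\Omega_\varphi$ then satisfies (12) up to an error of modulus
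$$|\langle J_n(\bar f)\xi,T(g)\Omega_\varphi\rangle|\le\|f\|_*\,\|(P+1)\xi\|\,\|T(g)\Omega_\varphi\| .$$

Let $K_0(f)$ be the weak limit of $J_n(f)\Omega_\varphi$ along a free ultrafilter. It extends continuously to $\mathscr S$, and the error estimate extends to all $f,g\in\mathscr S$. For $g\in\mathscr S_-$ the error vanishes, so $K_0$ satisfies (12).

If $f\in\mathscr D$ is supported in $(a,\infty)$, then $J_n(f)$ is self-adjoint and affiliated with $M(a)$. So $K_0(f)$ lies in the weakly closed real subspace $\mathsf H(a)$.

Finally, let $K(f)$ be the weak average of the bounded function $t\mapsto U(-t)K_0(f_t)$ under an invariant mean on $\mathbb R$. This preserves (12) and localization, and it makes $K$ covariant. ∎

**Lemma 8.** A localized current vector equals $j_\sigma$ for some sign $\sigma$. For this sign, $\|S_\sigma^*J(f)\Omega\|=\|J(f)\Omega\|$ for all $f$.

*Proof.* Localization makes $m$ real, so $\beta$ in (13) is real. Put $Z=\beta S_+^*+(1-\beta)S_-^*$. Then
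$$K(f)=ZJ(f)\Omega+m\Big(\int f\Big)\Omega_\varphi .$$
Since $Z$ intertwines translations, there is a bounded function $\rho\ge0$ with
$$\langle ZJ(g)\Omega,ZJ(f)\Omega\rangle=\frac1{2\pi}\int_0^\infty p\,\rho(p)\,\overline{\hat g}\,\hat f\,dp .$$

*The function $\rho$ is constant.* Let $g\in\mathscr D$ be supported in $(-\infty,a)$. Since $S_\pm\mathsf H(a)\subset\overline{\mathcal A((a,\infty))_{\rm sa}\Omega}$, locality gives $\operatorname{Im}\langle j_\pm(g),\mathsf H(a)\rangle=0$.

Hence $\operatorname{Im}\langle K(g),K(f)\rangle=0$ whenever the supports of $f,g\in\mathscr D$ are separated by a point. So $p\,\rho(|p|)$ is the Fourier transform of a distribution supported at $0$, and is therefore a polynomial. As $\rho$ is bounded, it is constant.

Fix $f\in\mathscr D$ with $\|J(f)\Omega\|=1$, and put $f^L(x)=f(x/L)$. Then $\rho=\|ZJ(f^L)\Omega\|^2$ for all $L>0$. We evaluate this in two limits.

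*Large $L$.* We have $\|T^\kappa(f^L)\Omega\|=O(1/L)$. Put
$$\eta_L=q^{-1}\Big(T(f^L)-\varepsilon\int f^L\Big)\Omega_\varphi .$$
By (2), $S_\pm\eta_L=\pm J(f^L)\Omega+O(1/L)$. So $\|\eta_L\|\to1$ and $ZJ(f^L)\Omega=(2\beta-1)\eta_L+O(1/L)$. Thus $\rho=(2\beta-1)^2$.

*Small $L$.* Let $\delta>0$. By Theorem B there is a local $x$ in $\mathcal B$ with $\|x\Omega-J(f)\Omega\|<\delta$. Let $x_L$ be its dilate by $L$. For small $L$,
$$\|\alpha_{\pm q}(x_L)\Omega-J(f^L)\Omega\|=\|\alpha_{\pm qL}(x)\Omega-J(f)\Omega\|<\delta .$$
So both vectors $S_\pm^*J(f^L)\Omega$ are within $\delta$ of $\pi(x_L)\Omega_\varphi$, whose norm is within $\delta$ of $1$. Since $\delta$ is arbitrary, $\rho=1$.

Hence $\beta\in\{0,1\}$, and $\rho=1$ is the stated equality of norms. ∎

*Proof of Theorem C for $c>1$.* Take $\sigma$ from Lemmas 7 and 8. Let $N(a)\subset\mathcal A((a,\infty))$ be the von Neumann algebra generated by the $\alpha_{\sigma q}(\mathcal B(I))$ with $I\subset(a,\infty)$.

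Let $f\in\mathscr D$ be supported in $(a,\infty)$. By the equality of norms, $J(f)\Omega$ lies in the range of $S_\sigma$. By localization,
$$J(f)\Omega\in S_\sigma\mathsf H(a)=\overline{N(a)_{\rm sa}\Omega}.$$
Choose $x_n\in N(a)_{\rm sa}$ with $x_n\Omega\to J(f)\Omega$. By locality, $x_n\to J(f)$ pointwise on the span of the vectors $W(g)\Omega$ with $\operatorname{supp}g\subset(-\infty,a)$.

This span is a core for the number operator. Indeed, differentiation in $g$ shows that its graph closure contains all symmetric tensor products of the corresponding vectors $J(g)\Omega$, and those vectors are total in the one-particle space. So the span is also a core for $J(f)$.

Therefore $x_n\to J(f)$ in the strong resolvent sense, and $W(f)\in N(a)$. We conclude that $N(a)=\mathcal A((a,\infty))$. In particular $S_\sigma$ is unitary, and it carries the dual net onto $\mathcal A$.

Finally, suppose the observables in $(-\infty,a)$ generate $M(a)'$ for one, and hence every, $a$. Let $f\in\mathscr D$ be supported in $(a,\infty)$. Locality gives
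$$\operatorname{Im}\langle j_\pm(f),M(a)'_{\rm sa}\Omega_\varphi\rangle=0 .$$
By Tomita–Takesaki theory, $j_\pm(f)\in\mathsf H(a)$ for both signs. Then $\frac12(j_++j_-)$ is a localized current vector of mean $0$. This contradicts Lemma 8. ∎

## 8. Theorem C for $c=1$

As in the treatment of KMS states in [CLTW], we use the $\mathrm{SU}(2)$ level 1 net $\mathcal C$. By [R], $\mathrm{Vir}_1$ is its fixed-point net under the global action $\gamma_R$ of $R\in\mathrm{SO}(3)$.

Let $J^n$ ($n\in S^2$) be the currents of $\mathcal C$, normalized as in Section 2. Take $J=J^{e_3}$, so that $\mathrm{Vir}_1\subset\mathcal A\subset\mathcal C$.

Extend $\alpha_q$ to $\mathcal C(I)$ as $\mathrm{Ad}\,W(k)$, with $k(x)=qx$ on $I$. This is a gauge transformation. It rotates an $\mathbb R^3$-valued test function $X$ about $e_3$ through an angle proportional to $qx$, and adds the scalar $q\int X_3$. Define $N(a)\subset\mathcal A((a,\infty))$ as in Section 7, using $\alpha_q$, now on the vacuum space of $\mathcal C$.

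Take $g\in\mathscr D$ supported in $(1,2)$ with $\int g=1$, and put $g^{(L)}(x)=L^{-1}g(x/L)$. Then $\alpha_q(J^n(g^{(L)}))-qn_3$ is the current smeared with a function $X_L$ satisfying
$$\|X_L\|_2=O(L^{-1/2}),\qquad\|X_L'\|_2=O(L^{-1/2}).$$
Its value on $\Omega$ has squared norm at most $\|X_L\|_2\|X_L'\|_2$, which tends to $0$. The supports move to infinity, so by locality
$$\alpha_q\big(e^{isJ^n(g^{(L)})}\big)\to e^{isqn_3}1\quad\text{strongly as }L\to\infty .$$

Let $x\in\mathcal A(I)$ with $I\subset(a,\infty)$ bounded. The element $\gamma_R(x)$ depends only on $n=Re_3$; call it $x_n$. For large $L$, the average
$$\int_{\mathrm{SO}(3)}\gamma_R\big(x\,e^{isJ(g^{(L)})}\big)\,dR$$
belongs to $\mathrm{Vir}_1((a,2L))$. Apply $\alpha_q$ and let $L\to\infty$. Dominated convergence gives
$$\int_{S^2}e^{isqn_3}\,\alpha_q(x_n)\,dn\in N(a)\qquad(s\in\mathbb R).$$

Since $q\ne0$, the Stone–Weierstrass theorem lets us replace $e^{isqn_3}$ by any continuous function of $n_3$. Concentrating this function at $n_3=1$ gives $\alpha_q(x)\in N(a)$.

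Hence $N(a)=\mathcal A((a,\infty))$. Restricting to $\mathcal F$, we see that the GNS space of $\varphi_\varepsilon$ is $\mathcal F$ and that its dual net is $\mathcal A$. ∎
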